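\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand\RR{\mathbb R}
\newcommand\ZZ{\mathbb Z}
\newcommand\TT{\mathbb T}
\newcommand\Ecal{\mathcal E}

\begin{document}

\title{Diffusive-dispersive traveling waves with several inflection points.\\
Uniqueness, counting, and accessibility of the connections}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify the traveling waves generated by linear diffusion and dispersion for scalar conservation laws whose flux has finitely many inflection points. The classification covers every left-hand state and every speed, and needs neither Maxwell's rule nor hyperbolic equilibria. A saddle and a number of oscillations determine at most one diffusion-dispersion ratio, and these ratios can accumulate only at zero. At speeds for which the trajectories are confined, we find the limiting distribution of the right-hand state as the ratio tends to zero and, under a generic non-resonance condition, the exact asymptotic number of profiles ending at each saddle. Every equilibrium of the confining interval is reached if the flux has at most five inflection points, and a polynomial example shows that this fails with six. These results strengthen the main theorems of Laforest and LeFloch, and rest on an exact reduction to a scalar equation on a circle. We also solve every Riemann problem by finitely many rarefactions and shocks having profiles.
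\end{abstract}

{\small\setcounter{tocdepth}{1}\tableofcontents}

\section{Introduction}

This paper is concerned with the shock waves of a scalar conservation law
\begin{equation}\label{eq:cl}
\partial_t u+\partial_x f(u)=0
\end{equation}
with a non-convex flux, which arise as $\epsilon\to0$ from traveling waves of
\begin{equation}\label{eq:dd}
u_t+f(u)_x=\epsilon\alpha\,u_{xx}+\epsilon^2u_{xxx}.
\end{equation}
The constant $\alpha>0$ is the diffusion-dispersion ratio. Once the left-hand state $u_0$ and the speed $a$ are fixed, the profile moves like a particle with friction $\alpha$ in a potential with several wells. It may stop at the bottom of a well, or on top of a barrier. In the second case the right-hand state is a saddle and the shock is nonclassical. The problem is to decide which states are reached, and for which $\alpha$.

For one inflection point the answer is due to Jacobs, McKinney, and Shearer~\cite{JMS}, Hayes and Shearer~\cite{HS}, and Bedjaoui and LeFloch~\cite{BL}; see also~\cite{L}. With two inflection points, oscillating nonclassical profiles appear. They were studied by Bedjaoui, Chalons, Coquel, and LeFloch~\cite{BCCL} for van der Waals fluids, and by Kulikovskii, Chugainova, and their collaborators~\cite{CIKS,KCS} for \eqref{eq:dd}. A flux with four inflection points is examined in~\cite{SCT}.

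The general case was taken up by Laforest and LeFloch~\cite{LL}. They assume that the equilibria are hyperbolic and that the trajectory is confined to a bounded region, which they ensure by a generalized Maxwell rule. When all the barriers have the same height, they obtain a unique ratio $\alpha_n=O(1/n)$ for each saddle and each number $n$ of oscillations \cite[Theorem~5.4]{LL}. For general heights, they prove that the critical ratios form a closed and at most countable set, and that each is unique along a fixed succession of ``entry intervals'' \cite[Theorem~5.10]{LL}. That theorem does not say whether uniqueness holds globally, how many connections there are, or whether a nested saddle is reached at all.

Here we address these three questions.
\begin{itemize}
\item For every speed, and with degenerate equilibria allowed, Theorem~\ref{thm:class} gives an exact criterion for each connection. A saddle and a number of oscillations determine at most one ratio. The right-hand state changes only $O(1+1/\alpha_*)$ times on $[\alpha_*,\infty)$.
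\item At confined speeds, Theorem~\ref{thm:count} gives the asymptotics of the critical ratios and the limiting distribution of the right-hand state. Outside resonances, it shows that the number of connections to a saddle with ratio at least $\alpha$ is asymptotic to $c/\alpha$, with an explicit $c>0$.
\item It is then natural to expect that every equilibrium of the confining interval is reached. Theorem~\ref{thm:access} proves this for at most five inflection points, and disproves it for six.
\end{itemize}
In addition, Theorem~\ref{thm:riemann} settles the existence part of the Riemann problem left open in \cite[Section~7]{LL}.

The limit $\alpha\to0$ belongs to the theory of separatrix crossing, where ratios of areas have served as capture probabilities at least since Arnold~\cite{A}; see~\cite{N1}. For one crossing, the phase was computed formally by Bourland and Haberman~\cite{BH}. Neishtadt and Okunev~\cite{NO} justified such a formula for analytic Hamiltonians with one hyperbolic saddle, and deduced the capture probability with respect to the small parameter; see also~\cite{N2}. Brin and Freidlin~\cite{BF} observed, for random initial data, that successive crossings need not be independent. Our tool is a phase measured by area, which obeys an exact scalar equation, monotone in $1/\alpha$. It lets us follow any number of crossings, for all $\alpha$.

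Section~\ref{sec:2} fixes the setting, and Section~\ref{sec:3} introduces the phase equation. The classification is proved in Section~\ref{sec:4}, and small ratios are studied in Section~\ref{sec:5}. Section~\ref{sec:6} treats the Riemann problem, and Section~\ref{sec:7} collects some remarks.

\section{Generic flux and traveling waves}\label{sec:2}

\subsection{The traveling wave equation}

\begin{definition}
A flux $f\in C^2(\RR)$ is called \textbf{generic} if $|f'(u)|\to\infty$ as $|u|\to\infty$, and if $\RR$ is a finite union of intervals on which $f'$ is strictly monotone. Its inflection points are the local extrema of $f'$.
\end{definition}

This class contains that of \cite[Definition~2.1]{LL}. Given $u_0$ and $a$, we set
\[
G(u)=G(u;u_0,a)=\int_{u_0}^u\big(f(z)-f(u_0)-a(z-u_0)\big)\,dz.
\]
In the variable $y=(x-at)/\epsilon$, a profile from $u_0$ to $u_+$ is a nonconstant orbit of
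\begin{equation}\label{eq:sys}
u_y=v,\qquad v_y=-\alpha v+G'(u)
\end{equation}
going from $(u_0,0)$ to $(u_+,0)$. The equilibria are the finitely many zeros of $G'$. We call an equilibrium a \emph{saddle} if it is a local minimum of $G$, a \emph{sink} if it is a local maximum, and \emph{semistable} otherwise. The \emph{level}
\begin{equation}\label{eq:level}
h=G(u)-v^2/2\qquad\text{satisfies}\qquad h_y=\alpha v^2.
\end{equation}
It increases strictly along nonconstant orbits. By LaSalle's principle, every bounded half-orbit converges to an equilibrium.

A \emph{turn} is a zero of $v$, and a profile has $n$ \emph{oscillations} if it has exactly $n$ turns. At a turn $v_y=G'(u)$, so at most one turn occurs while $u$ stays in an interval free of equilibria.

Along an orbit leaving $(u_0,0)$ we have $G(u)\ge h>0$, so $u$ stays on one side of $u_0$. Replacing $f(u)$ by $-f(-u)$ exchanges the two sides. We therefore study the left side, and assume only the necessary condition
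\begin{equation}\label{eq:hyp}
G>0\quad\text{immediately to the left of }u_0.
\end{equation}
It holds for every $a<f'(u_0)$. Let $u^*$ be the largest zero of $G$ below $u_0$, with $u^*=-\infty$ if there is none. We call the speed \emph{confined} if $u^*$ is finite. All the speeds treated in~\cite{LL} are confined.

\subsection{The outgoing branch}

Consider a monotone arc of orbit with an endpoint over $u=z$. Put $\rho=|u-z|$, $w=|v|$, and $g(\rho)=dG(u)/d\rho$. Then
\begin{equation}\label{eq:arc}
\frac{dw}{d\rho}=\beta+\frac{g}{w},
\end{equation}
where $\beta=-\alpha$ if the arc leaves $z$, and $\beta=\alpha$ if it arrives at $z$. Comparisons of the following kind are classical; see \cite{FM} and \cite[Section~4.2]{LL}.

\begin{lemma}[comparison lemma]\label{lem:comp}
Let $w_1,w_2$ be positive solutions of \eqref{eq:arc} on $(0,\delta]$, with parameters $\beta_1,\beta_2$ and the same finite limit $w_0$ at $\rho=0$. If $w_0>0$, or if $g\ge0$ near $0$, then
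\[
w_2(\rho)-w_1(\rho)=(\beta_2-\beta_1)\int_0^\rho\exp\Big(-\int_t^\rho\frac{g}{w_1w_2}\Big)\,dt.
\]
\end{lemma}

\begin{proof}
The difference $D=w_2-w_1$ solves $D'=\beta_2-\beta_1-kD$, where $k=g/(w_1w_2)$ is bounded below. Integrate this linear equation from $\rho_0$, and let $\rho_0\to0$.
\end{proof}

\begin{lemma}\label{lem:branch}
For each $\alpha>0$, exactly one orbit $C_\alpha$ leaves $(u_0,0)$ to the left.
\begin{itemize}
\item[(i)] At a confined speed, it converges to an equilibrium $u_+(\alpha)\in(u^*,u_0)$.
\item[(ii)] At an unconfined speed, there is $\gamma\in(0,\infty]$ such that $u\to-\infty$ along $C_\alpha$ if $\alpha<\gamma$. If $\alpha\ge\gamma$, then $C_\alpha$ stays in $u>L$ for any $L$ smaller than all the equilibria, and converges to an equilibrium $u_+(\alpha)$.
\end{itemize}
\end{lemma}

\begin{proof}
Take $z=u_0$, and choose $\delta$ with $g>0$ on $(0,\delta]$. Peano's theorem gives a solution of $K'=g-\alpha\sqrt{2\max(K,0)}$, $K(0)=0$. It is positive on $(0,\delta]$, because there $K'>0$ wherever $K\le0$. Thus $v=-\sqrt{2K}$ is an outgoing arc. Every outgoing orbit is monotone near $u_0$, so Lemma~\ref{lem:comp} gives uniqueness. It also shows that $w(\delta)$ is Lipschitz in $\alpha$. Assertion (i) follows from \eqref{eq:level}.

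In case (ii) we have $G(-\infty)=+\infty$, and $G'<0$ on $(-\infty,L]$. If $C_\alpha$ reaches $L$, it does so with $v<0$, never turns afterwards, and tends to $-\infty$. If $C_\alpha$ makes a first turn at $z$, then later $G(u)\ge h>G(z)$, so that $u>z$. Hence $C_\alpha$ escapes exactly when its first arc reaches $L$. This property is open in $\alpha$, and passes to smaller $\alpha$ by Lemma~\ref{lem:comp}. It holds for small $\alpha$: on the first arc over $[L,u_0]$ we have $h=\alpha\int w\,d\rho=O(\alpha)$, whereas stopping requires $h\ge\min_{[L,u_0-\delta]}G>0$.
\end{proof}

At an unconfined speed, we modify $G$ on $(-\infty,L)$ so that it acquires a zero and still has finitely many critical points. This does not affect $C_\alpha$ for $\alpha\ge\gamma$. At a confined speed we put $\gamma=0$. Thus, in Sections~\ref{sec:2}--\ref{sec:4}, we may take $u^*$ finite. The analysis below uses only that $G$ is $C^2$ with finitely many critical points.

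\subsection{The tree of bubbles}

We use the hierarchy of bubbles of~\cite{LL}, projected on the $u$-axis. Each bubble $B$ is a component of a set $\{G>h^-\}$. The first one is the \emph{root} $(u^*,u_0)$, with $h^-=0$. A bubble with only one equilibrium, necessarily a sink, is \emph{terminal}. Any other bubble is \emph{branching}.

For a branching bubble, let $h^+$ be the least value of $G$ at its equilibria. The equilibria of $B$ with $G=h^+$ are its \emph{gates}; none of them is a sink. The components of $\{u\in B:G>h^+\}$ are the bubbles called its \emph{children}. They contain fewer equilibria than $B$, so the tree is finite.

For $h^-\le h\le h^+$, the set $\{u\in\overline B:G\ge h\}$ is an interval $[\ell(h),r(h)]$. Its endpoints are continuous and strictly monotone in $h$, and $G'$ does not vanish at them when $h^-<h<h^+$. An orbit \emph{enters} $B$ if at some time $u\in B$ and $h>h^-$. It then stays over $B$ and converges to an equilibrium of $B$, so its level tends to a value at least $h^+$.

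\section{The phase as a function of the diffusion-dispersion ratio}\label{sec:3}

\subsection{An exact equation on the circle}

Fix a branching bubble $B$, and write $s=1/\alpha$. For $h\in[h^-,h^+]$, we define
\begin{equation}\label{eq:S}
S(h)=\int_{\ell(h)}^{r(h)}\sqrt{2(G-h)}\,dz>0,\qquad
\xi(u,h)=\frac1{S(h)}\int_u^{r(h)}\sqrt{2(G-h)}\,dz,
\end{equation}
and we call
\begin{equation}\label{eq:Phi}
\Phi=\int_{h^-}^{h^+}\frac{dh}{S(h)}
\end{equation}
the \emph{frequency} of $B$. The point of \emph{phase} $\theta\in\RR$ at level $h$ is the point $(u,v)$ with
\[
\xi(u,h)=\operatorname{dist}(\theta,2\ZZ),\qquad v=\mp\sqrt{2(G(u)-h)},
\]
where the minus sign is taken for $\theta\in[0,1]+2\ZZ$. It depends continuously on $(\theta,h)\in\RR\times[h^-,h^+]$.

\begin{lemma}[phase lemma]\label{lem:phase}
There is a continuous function $b$ on $\RR\times(h^-,h^+)$, odd and $2$-periodic in $\theta$, independent of $s$, and satisfying
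\begin{equation}\label{eq:bbound}
|b(\theta,h)|\le-S'(h)/S(h),
\end{equation}
such that a continuous function $\theta(h)$ describes an orbit of \eqref{eq:sys} if and only if
\begin{equation}\label{eq:phase}
\frac{d\theta}{dh}=\frac{s}{S(h)}+b(\theta,h).
\end{equation}
Solutions cross the integers only upwards, and these crossings are the turns.
\end{lemma}

\begin{proof}
For $h^-<h<h^+$, put $\tau(u,h)=\int_u^{r(h)}(2(G-h))^{-1/2}dz$ and $T(h)=\tau(\ell(h),h)$. Since $G'\ne0$ at $\ell(h)$ and $r(h)$, the function $\tau$ is finite and continuous up to these endpoints. Differentiating \eqref{eq:S} gives
\[
S'=-T,\qquad \partial_u\xi=-\frac{|v|}{S},\qquad \partial_h\xi=\frac{\xi T-\tau}{S}.
\]
The last expression vanishes for $\xi=0$ and $\xi=1$. It is bounded by $T/S$, because $\xi T$ and $\tau$ both lie in $[0,T]$. Let $b=\partial_h\xi$ for $\theta=\xi\in[0,1]$, and extend $b$ as an odd $2$-periodic function.

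Where $v\ne0$, a curve parametrized by its level is an orbit exactly when $du/dh=s/v$. By the chain rule, this is \eqref{eq:phase} for $\theta\notin\ZZ$. The turns of an orbit are isolated, so \eqref{eq:phase} extends to them by continuity. Conversely, a solution of \eqref{eq:phase} has derivative $s/S>0$ at an integer value. The arcs on the two sides of such a level tend to the same non-equilibrium point, so they belong to one orbit.
\end{proof}

\subsection{Passage through a bubble}

\begin{lemma}[monotonicity lemma]\label{lem:mono}
For $\phi\in\RR$ and $s>0$, equation \eqref{eq:phase} has a unique solution continuous on $[h^-,h^+]$ with $\theta(h^-)=\phi$. The function $F(\phi,s)=\theta(h^+)$ has the following properties.
\begin{itemize}
\item[(i)] It is continuous, and $F(\phi,s)\to0$ as $(\phi,s)\to(0,0)$.
\item[(ii)] If $\phi\le\tilde\phi$ and $s<\tilde s$, then $F(\phi,s)\le F(\tilde\phi,\tilde s)$. Equality is possible only if the common value is a phase of a semistable gate.
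\end{itemize}
\end{lemma}

\begin{proof}
The right-hand side of \eqref{eq:phase} is bounded by the integrable function $(s-S')/S$. Hence solutions exist, by Carath\'eodory's theorem, and those with bounded $(\phi,s)$ are equicontinuous.

A solution describes an orbit issuing from the point of phase $\phi$ at level $h^-$. This orbit is unique if that point is not an equilibrium. Otherwise the point is an endpoint of $B$, from which $G$ increases into $B$, and uniqueness follows as in Lemma~\ref{lem:branch}. Uniqueness and compactness give the continuity of $F$.

As $(\phi,s)\to(0,0)$, any limit of solutions solves \eqref{eq:phase} with $s=0$ and $\theta(h^-)=0$. For such a solution, $du/dh=0$ wherever $\theta\notin\ZZ$. If $\theta$ left $0$ at a level $h_1$, we would have $u=r(h_1)>r(h)$ just afterwards, which is impossible. This proves (i).

For (ii), let $\theta,\tilde\theta$ be the two solutions. We use the following observation. Of two arcs moving in the same direction, the one with larger $|v|$ at equal $u$ has the smaller level there. It is therefore further advanced at equal level.

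If $\phi=\tilde\phi$, Lemma~\ref{lem:comp} with $\beta=-1/s$ and $\tilde\beta=-1/\tilde s$ shows that $\theta<\tilde\theta$ just after $h^-$. The same is clear if $\phi<\tilde\phi$. At a first interior contact we would have $\tilde\theta'-\theta'=(\tilde s-s)/S>0$, which is impossible. So $\theta<\tilde\theta$ on $(h^-,h^+)$.

Suppose that $\theta(h^+)=\tilde\theta(h^+)$, and that the common point is not a semistable gate. It is then a point with $v\ne0$, a turn, or a saddle. In each case both orbits arrive along monotone arcs, with phases in the same interval $(n,n+1)$. In the last two cases $g>0$ for small $\rho>0$. Lemma~\ref{lem:comp}, now with $\beta=1/s>\tilde\beta=1/\tilde s$, gives $\theta>\tilde\theta$ just before $h^+$. This is a contradiction.
\end{proof}

\begin{lemma}[averaging lemma]\label{lem:avg}
For all $\phi$ and all $s>0$,
\begin{equation}\label{eq:crude}
|F(\phi,s)-\phi-s\Phi|\le\log\frac{S(h^-)}{S(h^+)}.
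\end{equation}
Moreover, the left-hand side tends to $0$ as $s\to\infty$, uniformly in $\phi$.
\end{lemma}

\begin{proof}
We have $F-\phi-s\Phi=\int b(\theta(h),h)\,dh$, so \eqref{eq:crude} follows from \eqref{eq:bbound}. By the same bound and the continuity of $S$, the levels close to $h^\pm$ contribute arbitrarily little, uniformly in $(\phi,s)$.

On a compact subinterval of $(h^-,h^+)$, the function $b$ is bounded and uniformly continuous. For large $s$ we have there $dh/d\theta=s^{-1}S(h)(1+O(1/s))$. Cut the subinterval into $O(s)$ pieces on which $\theta$ increases by $2$, and one remainder. Each has length $O(1/s)$. A full piece starting at $h_k$ contributes
\[
\frac{S(h_k)}{s}\Big(\int_{-1}^1b(\theta,h_k)\,d\theta+o(1)\Big)=o(1/s),
\]
since $b$ is odd. The total is $o(1)$.
\end{proof}

It remains to pass from $B$ to a child $B'$. The \emph{window} $W$ of $B'$ is the set of phases at level $h^+$ whose point lies over $\overline{B'}$ and is not an equilibrium. It is open and $2$-periodic, and it meets each $[n,n+1]$ in an interval of length
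\begin{equation}\label{eq:sigma}
\sigma=\frac1{S(h^+)}\int_{B'}\sqrt{2(G-h^+)}\,du\in(0,1].
\end{equation}
The windows of the children and the phases of the gates partition $\RR$. An orbit in $B$ ends at a gate if $\theta(h^+)$ is a phase of that gate, and it enters $B'$ if $\theta(h^+)\in W$. In the latter case, if $B'$ is branching, \eqref{eq:S} shows that its initial phase in $B'$ is $\Theta(\theta(h^+))$, where
\begin{equation}\label{eq:Theta}
\Theta(\theta)=\frac1\sigma\int_0^\theta\mathbf 1_W.
\end{equation}
The function $\Theta$ is Lipschitz and nondecreasing on all of $\RR$, satisfies $\Theta(\theta+2)=\Theta(\theta)+2$, and fixes the integers. In particular, the integer part of the phase keeps counting the turns.

\section{Classification at all speeds}\label{sec:4}

If the root is terminal, every profile ends at its sink. We assume from now on that it is branching.

Let $z\in(u^*,u_0)$ be an equilibrium, and let $B_1\supset\dots\supset B_d$ be the branching bubbles containing it. We write $F_j,\Phi_j$ for the objects attached to $B_j$, and $W_j,\sigma_j,\Theta_j$ for those attached to its child containing $z$. If $z$ is a sink, we put $Z=W_d$. Otherwise $z$ is a gate of $B_d$, and $Z$ denotes the set of its phases. When $z$ is a saddle, $Z$ has exactly one point $\zeta_n$ in each $(n,n+1)$, and no integer point. We set
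\[
\Omega_z=W_1\times\dots\times W_{d-1}\times Z,
\]
and define, for every $s>0$,
\begin{equation}\label{eq:thetaj}
\theta_1(s)=F_1(0,s),\qquad\theta_{j+1}(s)=F_{j+1}\big(\Theta_j(\theta_j(s)),s\big).
\end{equation}
When the orbit misses $B_{j+1}$, this formula restarts it from an endpoint of $B_{j+1}$. For monotone fronts, a similar idea underlies the minimal decompositions of Fife and McLeod~\cite{FM}.

\begin{theorem}\label{thm:class}
Let $f$ be generic, and let $u_0$ and $a$ satisfy \eqref{eq:hyp}. Consider the ratios $\alpha>0$ with $\alpha\ge\gamma$, that is, those for which a profile exists.
\begin{enumerate}
\item The functions $\theta_j$ are continuous and nondecreasing, and
\[
u_+(\alpha)=z\quad\Longleftrightarrow\quad(\theta_1,\dots,\theta_d)(1/\alpha)\in\Omega_z.
\]
\item Let $z$ be a saddle. For each $n\ge0$, the equation $\theta_d(s)=\zeta_n$ has exactly one solution $s_n$, and $s_0<s_1<\cdots$. The orbit $C_\alpha$ reaches $z$ with $n$ oscillations if and only if $\alpha=1/s_n$ and $\theta_j(s_n)\in W_j$ for all $j<d$. In particular there is at most one such ratio $\alpha_n(z)$, and those which exist decrease strictly with $n$.
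\item There is a constant $C$ such that, for every $\alpha_*>0$ with $\alpha_*\ge\gamma$, the half-line $[\alpha_*,\infty)$ is a union of at most $C(1+1/\alpha_*)$ intervals and points on each of which $u_+$ is constant. The ratios of saddle connections can accumulate only at $0$, and they are finite in number at an unconfined speed.
\end{enumerate}
\end{theorem}

\begin{proof}
Continuity and monotonicity follow from Lemma~\ref{lem:mono} by induction on $j$. The orbit $C_\alpha$ starts in $B_1$ with phase $0$, so its phase at the level $h^+$ of $B_1$ is $\theta_1(s)$. By the discussion of windows, it enters $B_2$ exactly when $\theta_1(s)\in W_1$, and its phase at the level $h^+$ of $B_2$ is then $\theta_2(s)$. Continuing in this way gives assertion~1.

Since $|\Theta_j(\theta)-\theta|\le1$, the bound \eqref{eq:crude} yields
\begin{equation}\label{eq:linear}
\theta_j(s)=(\Phi_1+\dots+\Phi_j)s+O(1)\qquad\text{uniformly for }s>0.
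\end{equation}
Also $\theta_j(0+)=0$, by Lemma~\ref{lem:mono}(i) and induction. Hence $\theta_d$ takes each value $\zeta_n$ with $n\ge0$. It does so only once, by Lemma~\ref{lem:mono}(ii) in $B_d$, because $\zeta_n$ is the phase of a saddle. A profile with final phase $\zeta_n$ has $n$ turns. This proves assertion~2.

By monotonicity and \eqref{eq:linear}, each of the conditions $\theta_j\in W_j$ and $\theta_d\in Z$ defines $O(1+1/\alpha_*)$ intervals or points in $(0,1/\alpha_*]$. If two subsets of a line have $N_1$ and $N_2$ components, their intersection has at most $N_1+N_2$. Summing over the finitely many $z$ gives the bound in assertion~3. Its last sentence holds because $s_n\to\infty$.
\end{proof}

In an elementary bowtie in the sense of~\cite{LL}, one has $d=1$ for every equilibrium. There is then no window to check, and we recover the existence of all the ratios $\alpha_n(z)$.

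\section{Small diffusion-dispersion ratios}\label{sec:5}

\subsection{Counting the connections}

Throughout this section the speed is confined. We compare \eqref{eq:thetaj} with the piecewise affine functions
\begin{equation}\label{eq:model}
\vartheta_1(s)=\Phi_1s,\qquad\vartheta_{j+1}(s)=\Theta_j(\vartheta_j(s))+\Phi_{j+1}s,
\end{equation}
which are computed from $G$ by quadratures. Since each $\Theta_j$ is Lipschitz, Lemma~\ref{lem:avg} gives
\begin{equation}\label{eq:close}
\theta_j(s)-\vartheta_j(s)\to0\qquad\text{as }s\to\infty.
\end{equation}
The slope of $\vartheta_j$ lies between $\Phi_j$ and
\[
\Lambda=\sum_{i=1}^d\frac{\Phi_i}{\sigma_i\cdots\sigma_{d-1}},
\]
where an empty product equals $1$. The slope of $\vartheta_d$ equals $\Lambda$ wherever $\vartheta_j\in W_j$ for all $j<d$.

Let $\TT=\RR/2\ZZ$, and write now $\Phi=(\Phi_1,\dots,\Phi_d)$. Modulo $2$, we have $\vartheta(s)=M(s\Phi)$, where $\psi=M(\phi)$ is defined by
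\[
\psi_1=\phi_1,\qquad\psi_{j+1}=\phi_{j+1}+\Theta_j(\psi_j).
\]
This triangular map is a homeomorphism of $\TT^d$ preserving Lebesgue measure. Let $\mu$ be the Haar probability measure on the closure of the line $\RR\Phi$ in $\TT^d$, and let $\nu$ be its image under $M$. By the Kronecker--Weyl theorem,
\begin{equation}\label{eq:weyl}
\frac1R\int_0^R\chi(\vartheta(s))\,ds\longrightarrow\int\chi\,d\nu\qquad(R\to\infty)
\end{equation}
for every continuous $\chi$. The support of $\nu$ is the closure of the curve $\vartheta$.

\begin{definition}
A \textbf{resonance} of $z$ is a vector $k\in\ZZ^d\setminus\{0\}$ with $k\cdot\Phi=0$. If there is none, $z$ is \textbf{non-resonant}; in that case $\nu$ is the normalized Lebesgue measure.
\end{definition}

\begin{theorem}\label{thm:count}
Let $z\in(u^*,u_0)$ be an equilibrium at a confined speed.
\begin{enumerate}
\item The proportion of small ratios leading to $z$ always has a limit:
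\[
\lim_{A\to0}\frac1A\,\big|\{\alpha\in(0,A):u_+(\alpha)=z\}\big|=\nu(\Omega_z).
\]
For a non-resonant sink, this limit is $\sigma_1\cdots\sigma_d$.
\item If $z$ is a saddle, then $s_n=t_n+o(1)$, where $\vartheta_d(t_n)=\zeta_n$. Moreover, $n\,\alpha_n(z)\to\Phi_1+\dots+\Phi_d$ along the indices for which $\alpha_n(z)$ exists. If $d=1$, then $\alpha_n(z)=\Phi_1/(\zeta_n+o(1))$.
\item If $z$ is a non-resonant saddle, the number $N_z(\alpha)$ of connections to $z$ with ratio at least $\alpha$ satisfies
\begin{equation}\label{eq:count}
\lim_{\alpha\to0}\alpha N_z(\alpha)=\Phi_1+\sigma_1\Phi_2+\dots+\sigma_1\cdots\sigma_{d-1}\Phi_d.
\end{equation}
The set of $n$ for which $\alpha_n(z)$ exists has density equal to this constant divided by $\Phi_1+\dots+\Phi_d$.
\end{enumerate}
\end{theorem}

\begin{proof}
By the bounds on its slope, $\vartheta_j$ spends a fraction $O(\eta)$ of the time within $\eta$ of a given point of $\TT$. So the marginals of $\nu$ have no atoms, and every product of finite unions of arcs and points has a $\nu$-null boundary. Thus \eqref{eq:weyl} applies to the indicator functions of such products. By \eqref{eq:close}, it also holds with $\theta$ in place of $\vartheta$. Theorem~\ref{thm:class} now shows that $m(R)=|\{s<R:u_+(1/s)=z\}|$ satisfies $m(R)/R\to\nu(\Omega_z)$. With $R=1/A$, the proportion in assertion~1 equals $R\int_R^\infty s^{-2}\,dm(s)$. An integration by parts gives the same limit.

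Assertion~2 follows from \eqref{eq:close}, the lower bound on the slope of $\vartheta_d$, and \eqref{eq:linear}. It implies that $\theta_j(s_n)-\vartheta_j(t_n)\to0$ for every $j$.

For assertion~3, let $X^\eta$ denote the open $\eta$-neighborhood of a set $X$. Let $X^{-\eta}$ be the set of points at distance greater than $\eta$ from its complement. Put
\[
O_\pm=W_1^{\pm2\eta}\times\dots\times W_{d-1}^{\pm2\eta}\times Z^\eta,\qquad
I_n=(t_n-\eta/\Lambda,\;t_n+\eta/\Lambda).
\]
For small $\eta$, the intervals $I_n$ are disjoint. If $n$ is large and $\alpha_n(z)$ exists, then $\vartheta_j(t_n)\in W_j^\eta$ for $j<d$, and so $\vartheta(I_n)\subset O_+$.

Conversely, suppose that $s$ is large and $\vartheta(s)\in O_-$. Within distance $\eta/\Lambda$ of $s$, we have $\vartheta_j\in W_j^{-\eta}$ for all $j<d$, so $\vartheta_d$ has slope $\Lambda$. Hence $s\in I_n$ for some $n$ with $\vartheta_j(t_n)\in W_j^{-\eta}$ for all $j<d$. For this $n$, the ratio $\alpha_n(z)$ exists. Measuring these sets by \eqref{eq:weyl}, we obtain
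\[
\frac{\Lambda}{2\eta}\,\nu(O_-)\le\liminf_{\alpha\to0}\alpha N_z(\alpha)\le\limsup_{\alpha\to0}\alpha N_z(\alpha)\le\frac{\Lambda}{2\eta}\,\nu(O_+).
\]
The set $Z^\eta$ has normalized measure $2\eta$. In the non-resonant case, both bounds therefore tend to $\sigma_1\cdots\sigma_{d-1}\Lambda$ as $\eta\to0$, which is \eqref{eq:count}. The density statement follows from assertion~2.
\end{proof}

Resonances are exceptional, in the following sense.

\begin{proposition}\label{prop:generic}
There are functions $\chi_B\in C_c^\infty(u^*,u_0)$, indexed by the branching bubbles, such that for almost every small vector $(t_B)$, all equilibria of $G+\sum t_B\chi_B$ in $(u^*,u_0)$ are non-resonant. This potential corresponds to the flux $f+\sum t_B\chi_B'$.
\end{proposition}

\begin{proof}
Choose $\chi_B\ge0$, not identically zero, supported in the interval $(r(h^+),r(h^-))$ of $B$, on which $G'<0$. For small $(t_B)$, the equilibria, their levels, and the tree do not change. The frequency of $B$ decreases strictly with $t_B$, while those of its descendants do not depend on $t_B$. Given $z$ and $k\ne0$, let $j$ be the least index with $k_j\ne0$. Then $k\cdot\Phi$ is strictly monotone in $t_{B_j}$, so it vanishes on a null set. There are countably many pairs $(z,k)$.
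\end{proof}

\subsection{Accessible and inaccessible equilibria}

\begin{lemma}\label{lem:access}
If $\operatorname{supp}\nu$ meets $\Omega_z$, then $u_+(\alpha)=z$ for arbitrarily small $\alpha$. If it does not meet $\overline{\Omega_z}$, then $u_+(\alpha)\ne z$ for all small $\alpha$. Moreover, there is $N$, depending only on $\Omega_z$, such that the first case occurs whenever $z$ has no resonance with $|k|\le N$.
\end{lemma}

\begin{proof}
Let $\psi\in\Omega_z\cap\operatorname{supp}\nu$, and choose $s^i\to\infty$ with $\vartheta(s^i)\to\psi$. Fix a small $\delta>0$. For large $i$, \eqref{eq:close} gives $\theta_j\in W_j$ on $[s^i-\delta,s^i+\delta]$ for all $j<d$. On this interval $\theta_d$ takes the value $\psi_d$ modulo $2$, since it is continuous and $\vartheta_d$ has slope at least $\Phi_d$. This proves the first assertion. If instead $u_+(1/s^i)=z$ with $s^i\to\infty$, then any limit point of $\vartheta(s^i)$ lies in $\overline{\Omega_z}\cap\operatorname{supp}\nu$. This proves the second.

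Finally, define $O_-$ as above, with $\eta$ so small that it is nonempty. Choose a smooth $\chi\ge0$, not identically zero, supported in $M^{-1}(O_-)$. Choose $N$ such that its Fourier coefficients satisfy $\sum_{|k|>N}|\hat\chi(k)|<\hat\chi(0)$. If there is no resonance with $|k|\le N$, then
\[
\int\chi\,d\mu=\sum_{k\cdot\Phi=0}\hat\chi(k)>0.
\]
Hence $\vartheta(s)\in O_-$ for some large $s$. As in the proof of Theorem~\ref{thm:count}, the curve $\vartheta$ then meets $\Omega_z$ within distance $\eta/\Lambda$ of $s$.
\end{proof}

We can now determine how many inflection points are needed for an equilibrium to be missed.

\begin{theorem}\label{thm:access}
\leavevmode
\begin{enumerate}
\item Suppose that the speed is confined, and that $(u^*,u_0)$ contains at most two equilibria other than sinks. This is so whenever $f$ has at most five inflection points. Then every equilibrium in $(u^*,u_0)$ is reached for arbitrarily small $\alpha$. In particular, every saddle is reached by infinitely many profiles.
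\item There are a polynomial flux of degree $8$ with six non-degenerate inflection points, a state $u_0$, and a confined speed with hyperbolic equilibria, such that one saddle and one sink in $(u^*,u_0)$ are reached for no $\alpha>0$.
\end{enumerate}
\end{theorem}

\begin{proof}
1. Suppose that $(u^*,u_0)$ contains $m$ saddles and $m'$ semistable equilibria. It then contains $m+1$ sinks, so $G'$ has $2m+m'+2$ zeros in $(u^*,u_0]$. The function $G''=f'-a$ vanishes between consecutive ones, and also at the semistable ones. It has therefore at least $2(m+m')+1$ zeros, and $f$ has at least $2(m+m')$ inflection points. With at most five, $m+m'\le2$.

Each branching bubble has its own gate, so $d\le2$. By Lemma~\ref{lem:access}, it suffices to show that the curve $\vartheta$ meets $\Omega_z$. This is clear if $d=1$. If $d=2$, then $B_1$ has a single gate, so one endpoint of $B_2$ is not an equilibrium. Each component of $W_1$ is then an open interval centered at an integer, which $\Theta_1$ maps onto an interval of length $2$. While $\vartheta_1$ runs through such a component, $\vartheta_2$ increases by more than $2$. It therefore meets $Z$.

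\smallskip
2. \emph{The limiting potential.} Let $u_0=3$, $p_1=2$, $p_2=2-\delta$, $p_3=1$, and
\[
G_0(u)=u\,(u-3)^2(u-p_1)^2(u-p_2)^2(u-p_3)^2.
\]
Let $A_1,A_2,A_3,A_4$ be the integrals of $\sqrt{2G_0}$ over $(p_1,3)$, $(p_2,p_1)$, $(p_3,p_2)$, $(0,p_3)$, and let $A$ be their sum. As $\delta\to0$, we have $A_2\to0$, while the other three have positive limits. We fix $\delta>0$ such that
\begin{equation}\label{eq:small}
\frac{A_2}{A_2+A_3}<\omega,\qquad\text{where }\omega=\frac{\min(A_1,A_4)}{A}.
\end{equation}
By Rolle's theorem, the polynomial $G_0'$ of degree $8$ has eight simple real zeros.

\emph{Creating a resonance.} Put $G=G_0+(u-3)^2Q$, where $Q$ is a small polynomial of degree at most $2$. The three saddles persist, and we still call them $p_i$. The map $Q\mapsto(G(p_i))_i$ has the invertible differential $Q\mapsto((p_i-3)^2Q(p_i))_i$ at $Q=0$. Let $\lambda_0=(A_2+A_3)/A$. For small $\kappa>0$ and $\lambda\in[\lambda_0/2,2\lambda_0]$, we can thus choose $Q=O(\kappa)$, continuous in $\lambda$, such that
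\[
G(p_1)=G(p_3)=\kappa,\qquad G(p_2)=(1+\lambda)\kappa.
\]
Take $f=G'$ and $a=0$. Then $f$ has eight simple real zeros, so $f''$ has six, and $u^*$ is a simple zero of $G$ near $0$.

The branching bubbles are $B_1=(u^*,3)$, with levels in $[0,\kappa]$, and $B_2=(p_3,p_1)$, with levels in $[\kappa,(1+\lambda)\kappa]$. Below, $o(1)$ refers to $\kappa\to0$, and is uniform in $\lambda$, $h$, and $s$. The functions $S$ of the two bubbles equal $A+o(1)$ and $A_2+A_3+o(1)$. Hence $\Phi_2/\Phi_1=\lambda/\lambda_0+o(1)$. By continuity, we can choose $\lambda$ so that $\Phi_2=\Phi_1$ exactly.

\emph{The missed equilibria.} The right-hand side of \eqref{eq:crude} is $o(1)$ in both bubbles. Therefore, for all $s>0$,
\[
\theta_2=\Theta_1(\theta_1)+s\Phi_1+o(1)=\Theta_1(\theta_1)+\theta_1+o(1).
\]
Suppose that $C_\alpha$ enters $B_2$, and let $n=\lfloor\theta_1\rfloor$. As $B_2$ is the middle one of three children, we have
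\[
\omega-o(1)\le\theta_1-n\le1-\omega+o(1),\qquad0\le\Theta_1(\theta_1)-n\le1.
\]
Thus $\omega-o(1)\le\theta_2-2n\le2-\omega+o(1)$, and so $\operatorname{dist}(\theta_2,2\ZZ)\ge\omega-o(1)$. On the other hand, at the last level of $B_2$, the points over $[p_2,p_1]$ have $\xi\le A_2/(A_2+A_3)+o(1)$. For small $\kappa$, \eqref{eq:small} shows that the orbit reaches this level strictly to the left of $p_2$, and enters $(p_3,p_2)$. Neither $p_2$ nor the sink in $(p_2,p_1)$ is ever reached.
\end{proof}

\begin{example}
The spline fluxes of \cite[Examples~5.5 and~5.6]{LL} have two saddles $u_2,u_4$ in $(u^*,u_0)$ and no semistable equilibrium, as verified in \cite[Section~6]{LL}. The computations there indicate that $\alpha_0(u_4)$ is missing in the first example, and $\alpha_1(u_4)$ in the second. By Theorem~\ref{thm:access}, in both examples $\alpha_n(u_4)$ nevertheless exists for infinitely many $n$.
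\end{example}

\section{The Riemann problem}\label{sec:6}

We now fix $\alpha>0$, and let the left-hand state and the speed vary. Denote by $X(p,a)$ the system \eqref{eq:sys} with $u_0=p$ and the unmodified potential. It does not change if $p$ is replaced by another of its equilibria.

Every forward orbit \emph{ends} either at an equilibrium or at $u=\pm\infty$. Indeed, on a side where $f'\to-\infty$ we have $G\to-\infty$, and \eqref{eq:level} bounds $u$. On a side where $f'\to+\infty$, the region $\{|u|>R,\ uv>0\}$ is forward invariant for large $R$, and its orbits go to infinity. Since $R$ is locally uniform in $(p,a)$, ending at $\pm\infty$ is stable under perturbation.

We write $z\rightsquigarrow z'$ if a nonconstant orbit leaves the equilibrium $z$ and ends at $z'$. The potential increases strictly along such an arrow between equilibria. Let $\Ecal(z)$ be the finite set formed by $z$ and all the points reached from it by chains of arrows.

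\begin{lemma}\label{lem:limit}
Let $(p_k,a_k)\to(p,a)$. Consider orbits of $X(p_k,a_k)$ which pass through points $P_k\to P$ and end at $z_k\to z\in[-\infty,\infty]$. If the orbit of $X(p,a)$ through $P$ ends at $z'$, then $z\in\Ecal(z')$.
\end{lemma}

\begin{proof}
This is the usual compactness argument for broken orbits. If $z'$ is infinite, then $z_k=z'$ for large $k$. Suppose that $z'$ is finite and $z\ne z'$. Take a small closed disc centered at $(z',0)$, containing neither $(z,0)$ nor another equilibrium. The orbits pass through points tending to its center, and later leave it. Along a subsequence, the first exit points converge to a point $P'$, and the times spent in the disc tend to infinity. The backward orbit of $P'$ thus stays in the disc and converges to $(z',0)$. Hence $z'\rightsquigarrow z''$, where $z''$ is the end of the orbit through $P'$. Repeat the argument with $P'$. The process stops, because $G$ increases along arrows.
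\end{proof}

\begin{theorem}\label{thm:riemann}
Let $f$ be generic and $\alpha>0$. For all states $u_l,u_r$, the Riemann problem for \eqref{eq:cl} has a self-similar weak solution made of finitely many rarefactions and shocks, with nondecreasing speeds, in which every shock has a traveling wave profile of \eqref{eq:dd}.
\end{theorem}

\begin{proof}
We assume $u_l\ne u_r$, and build the solution $p(a)$ for increasing $a=x/t$. We say that a pair $(p,a)$ \emph{overshoots} if $X(p,a)$ has an arrow $p\rightsquigarrow z$ with $u_r$ strictly between $p$ and $z$. Note that $f'(p)\ge a$ whenever an arrow leaves $p$.

Let $a_0$ be smaller than the minimum of $f'$ between $u_l$ and $u_r$. An orbit of $X(u_l,a_0)$ leaves $u_l$ towards $u_r$ and stays on that side. There is no other equilibrium up to and including $u_r$, so $(u_l,a_0)$ overshoots.

\smallskip
\emph{One step.} Start from an overshooting pair $(p,a)$. Its \emph{continuation} $p(a')$ is the constant $p$ for $a\le a'\le f'(p)$, followed by the rarefaction $f'(p(a'))=a'$ in the direction of $u_r$, if there is one. Let $\bar a$ be the supremum of the speeds up to which the continuation is defined and overshoots. Up to $\bar a$, the state moves monotonically between $p$ and $u_r$. Hence $\bar a$ is finite, and the state has a limit $\bar p$.

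Consider the system $X(\bar p,\bar a)$. If $u_r\in\Ecal(\bar p)$, a finite chain of shocks of speed $\bar a$, possibly empty, completes the solution. Otherwise Lemma~\ref{lem:limit}, with $P=(\bar p,0)$, shows that $\Ecal(\bar p)$ contains a point strictly beyond $u_r$. Some arrow $z\rightsquigarrow z'$ in $\Ecal(\bar p)$ therefore crosses $u_r$. Choose one for which $G(z)$ is largest. Then all of $\Ecal(z')$ lies strictly on the side of $u_r$ opposite to $z$.

We claim that the continuation of $(z,\bar a)$ is defined and overshoots for all $a'$ slightly larger than $\bar a$. Say $z<u_r$. Since an orbit leaves $z$ to the right, $f'$ is monotone and greater than $\bar a$ on some interval $(z,z+\delta]$. So the continuation $p(a')$ is defined, it tends to $z$ as $a'\downarrow\bar a$, and $f'>a'$ on $(p(a'),z+\delta]$. An orbit therefore leaves $p(a')$ to the right and reaches $u=z+\delta$ monotonically. Let $P$ be any limit of these crossing points. Its backward orbit is bounded and stays over $[z,z+\delta]$. By uniqueness of the outgoing branch, $P$ lies on the orbit $z\rightsquigarrow z'$. By Lemma~\ref{lem:limit}, the ends of our orbits can accumulate only in $\Ecal(z')$. This proves the claim.

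The definition of $\bar a$ now forces $z\ne\bar p$. We insert a chain of shocks of speed $\bar a$ from $\bar p$ to $z$, and start again from $(z,\bar a)$.

\smallskip
\emph{Termination.} Suppose that there are infinitely many steps, with speeds $a_j\uparrow a_\infty\le\infty$. Put
\[
\mathcal H(a)=G(u_r;p(a),a)=\int_{u_r}^{p(a)}(u-u_r)\big(f'(u)-a\big)\,du.
\]
This quantity is positive at an overshooting pair, by \eqref{eq:level}. Along constant states and rarefactions, $\mathcal H'=-(p-u_r)^2/2$. At a shock $z\rightsquigarrow z'$, it drops by $G(z';z,a)>0$. Hence the drops are summable and $\int(p-u_r)^2\,da<\infty$. Since $f'(p(a))\ge a$, this forces $a_\infty<\infty$.

The states are bounded. On a side where $f'\to-\infty$, this follows from $f'(p)\ge a_0$. On a side where $f'\to+\infty$, it follows from $\mathcal H\le\mathcal H(a_0)$. The equilibria of the systems $X(p(a),a)$ are then bounded as well.

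Let $p_j\rightsquigarrow z_j$ be the first shock inserted at step $j$. An arrow leaves each of these two states, so $f'\ge a_j$ at both. The mean of $f'$ between them equals $a_j$. Thus $f'$ has a local minimum $I_j$ between them, with $f'(I_j)<a_j$. Along a subsequence, $I_j=I$ is fixed, $p_j\to p$, and $z_j\to z$. We have
\[
f'(I)<a_\infty\le\min\big(f'(p),f'(z)\big),
\]
so $I$ lies strictly between $p$ and $z$. By Lemma~\ref{lem:limit}, $z\in\Ecal(p)$ in $X(p,a_\infty)$, and hence $G(z;p,a_\infty)>0$. But this number is the limit of the drops $G(z_j;p_j,a_j)$, which tend to $0$. The construction therefore stops after finitely many steps.
\end{proof}

\section{Concluding remarks}\label{sec:7}

The linearity of the regularization is not essential. For smooth positive coefficients, consider the profile equation $\alpha c_0(u)u_y+c_1(u)(c_2(u)u_y)_y=G'(u)$, of the type studied in~\cite{BL}. The substitutions
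\[
v=c_2u_y,\qquad d\tilde u=\frac{c_0}{c_1}\,du,\qquad d\tilde y=\frac{c_0}{c_1c_2}\,dy
\]
turn it into \eqref{eq:sys}, with the potential $\int_{u_0}^u(c_2/c_1)G'$. Theorems~\ref{thm:class} and~\ref{thm:count} thus apply whenever this potential has a zero to the left of $u_0$.

Some questions are not answered here. Lemma~\ref{lem:access} leaves undecided the resonant case in which $\operatorname{supp}\nu$ touches $\overline{\Omega_z}$ without meeting $\Omega_z$; only the exact criterion of Theorem~\ref{thm:class} is then available. The example in Theorem~\ref{thm:access} satisfies the fixed-speed hypotheses of \cite[Section~4.2]{LL}, as do the splines of that paper, but we have not produced one in its narrower Maxwell interval of speeds. Finally, Theorem~\ref{thm:riemann} concerns existence only. Already with two inflection points, the existence of profiles does not select a unique Riemann solution \cite{CIKS,KCS}, and a further criterion, such as stability, is needed.

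\end{document}
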